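\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{mdl}{Model}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Xs}{X_\natural}
\newcommand{\Fs}{F_\natural}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\fn}[1]{\|#1\|_{\mathrm F}}
\newcommand{\fk}[2]{\|#1\|_{\mathrm F,#2}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Robust Matrix Recovery with Overspecified Rank:\\
Optimal Sample Size and Nearly Linear Convergence\\ of the Plain Subgradient Method}
\author{Claude}
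\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider recovering a $d\times d$ positive semidefinite matrix of unknown rank $r$ and
condition number $\kappa$ from Gaussian measurements with outliers, by running the subgradient
method on the $\ell_1$ loss of a factor with $k\ge r$ columns. Ding, Jiang, Chen, Qu and Zhu
proved exact recovery at rate $O(1/t)$ from $\tilde O(\kappa^{12}dk^3)$ measurements, allowing a
fraction $O(\kappa^{-3}k^{-1/2})$ of adversarial values. We show that after $O(\log(2k\kappa))$
spectral steps, the same iteration achieves exact recovery from $O(dk)$ measurements, which is
optimal for this loss. It does so up to the breakdown point of the loss in each of three
corruption models: $0.239$, $1/2$ and $1$. We also show that the rate $1/t$ can be overcome by
stepsizes alone. With occasional long steps, accuracy $\varepsilon$ is reached in
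$O(\log^2(1/\varepsilon))$ iterations without a preconditioner. This costs logarithmic factors
of $\kappa$ in the sample size and in the adversarial fraction. Finally, we prove that with the
usual single spectral step the method fails at every fixed adversarial fraction, on suitably
ill-conditioned instances with arbitrarily many measurements.
\end{abstract}

\section{Introduction}

Let $\Xs\in\RR^{d\times d}$ be positive semidefinite (PSD), with nonzero eigenvalues
$\sigma_1\ge\dots\ge\sigma_r$ and $\kappa=\sigma_1/\sigma_r$. We observe
\[
y_i=\ip{A_i,\Xs}+s_i,\qquad i=1,\dots,m,
\]
or $y=\cA(\Xs)+s$ for short, where a fraction at most $p$ of the $s_i$ are nonzero. When only an
upper bound $k\le d$ on $r$ is available, a natural estimator solves
\begin{equation}\label{eq:problem}
\min_{F\in\RR^{d\times k}}\ \tfrac12\, g(FF^\top),\qquad g(X):=\tfrac1m\|\cA(X)-y\|_1 .
\end{equation}
Ding, Jiang, Chen, Qu and Zhu \cite{DJCQZ} proved that the subgradient method on
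\eqref{eq:problem} converges to $\Xs$ even when $k>r$. Their theorem leaves two gaps.
\begin{itemize}
\item \textbf{Samples and outliers.} It needs $\tilde O(\kappa^{12}dk^3)$ measurements, and
$p\lesssim\kappa^{-3}k^{-1/2}$ when the corrupted values are adversarial. Yet \eqref{eq:problem}
identifies $\Xs$ from $O(dk)$ measurements with constant $p$. The authors pose the sample size
as an open problem.
\item \textbf{Speed.} For $k>r$ the error decays like $1/t$. The later methods for this problem
that converge linearly to $\Xs$ precondition the subgradient.
\end{itemize}

\paragraph{Our approach and contributions.}
We keep the iteration of \cite{DJCQZ} and change only its scalar stepsizes and its starting
point.
\begin{itemize}
\item \textbf{Exact recovery under optimal conditions.} Sharpness of $g$ on low-rank matrices
suffices for local convergence, for every $k\ge r$ (Theorem~\ref{thm:short}). As a result
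$m=O(dk)$ measurements are enough, with no factor of $\kappa$ and no logarithm, and $p$ may be
any constant below the breakdown point of \eqref{eq:problem} (Theorem~\ref{thm:main}(a)).
\item \textbf{A nearly linear rate from stepsizes alone.} Alternating one long step with a run
of short steps gives accuracy $\varepsilon$ in $O(\log^2(1/\varepsilon))$ iterations
(Theorems~\ref{thm:long} and~\ref{thm:main}(b)). To our knowledge, this is the first proof that
the unpreconditioned iteration can converge to $\Xs$ faster than polynomially when $k>r$.
\item \textbf{The initialization has to change.} We use $O(\log(2k\kappa))$ spectral steps where
\cite{DJCQZ} use one. With one step, the statement of Theorem~\ref{thm:main}(a) is false
(Proposition~\ref{prop:fail}).
\end{itemize}

\paragraph{Related work.}
For $k=r$, sharpness gives local linear convergence \cite{LZSV,CCDDDD}. For $k>r$, Ma and
Fattahi \cite{MFglobal} start from a tiny factor and use $\tilde O(\kappa^4dr^2)$ measurements
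with random outliers. Their sample size does not involve $k$, but their final error is set by
the scale of the initial point. D\'iaz, Jiang and Labassi \cite{DJL} prove local linear
convergence under sharpness for a Levenberg--Marquardt preconditioned method; see also
\cite{GCV}. Table~\ref{tab} compares these results with ours.

Interlacing short and long steps is an idea of Davis, Drusvyatskiy and Jiang \cite{DDJ}, who
used it for smooth functions with fourth-order growth, including least-squares matrix sensing.
Their argument needs the gradient to become small, which subgradients do not. The nearly linear
nonsmooth method of \cite{DJ} combines many subgradients and relies on an active manifold.
Such a manifold can fail to exist in overparameterized robust recovery \cite{WMF}.

Our initialization is not new in kind. It is a truncated run of the projected subgradient method
\cite{XLLproj}, used as Tu et al.\ \cite{Tu} use hard thresholding in the smooth case. That
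method, like convex relaxation, can recover $\Xs$ by itself, but it computes an
eigendecomposition at every step. Our contribution concerns the factored iteration, which
computes none. The constant $0.239$ is due to Dwork, McSherry and Talwar \cite{DMT}; see
\cite{KP,XLLadv} for sparse and low-rank versions.

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
 & Steps & Samples & Outliers & Convergence for $k>r$\\
\midrule
\cite{DJCQZ} & plain & $\tilde O(\kappa^{12}dk^3)$ &
 AC $\lesssim\kappa^{-3}k^{-1/2}$, RC $<\frac12$ & exact, $1/t$\\
\cite{MFglobal} & plain & $\tilde O(\kappa^4dr^2)$ & RC $<1$ & to a preset accuracy\\
\cite{DJL} & preconditioned & $O(dk)$ & constant fraction & exact, linear (local)\\
Thm.~\ref{thm:main}(a) & plain & $O(dk)$ & FA $<0.239$, AC $<\frac12$, RC $<1$ & exact, $1/t$\\
Thm.~\ref{thm:main}(b) & plain & $O(dk\,\ell\log\ell)$ & FA, AC $\lesssim1/\ell$, RC $<1$ &
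 exact, $\exp(-c\sqrt t)$\\
\bottomrule
\end{tabular}
\caption{Guarantees for \eqref{eq:problem}, with $\ell=\lceil\log_2\kappa\rceil+2$. The models
are defined in Section~\ref{sec:models}. The rows use different initializations.}\label{tab}
\end{table}

\section{Models, regularity, and identifiability}\label{sec:models}

We write $\|\cdot\|$, $\fn\cdot$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms,
and $\fk MK$ for the $\ell_2$ norm of the $K$ largest singular values of $M$. The last norm is
unitarily invariant. If $H$ has rank at most $K$, then $|\ip{M,H}|\le\fk MK\fn H$ and
$\fn{MH}\le\fk MK\|H\|$. For a PSD matrix $X$ we put
\[
E=X-\Xs,\qquad e=\fn E,
\]
with subscripts inherited from $X$. For symmetric $M$, the matrix $\Pi_K(M)$ keeps the positive
eigenvalues among the $K$ largest and sets the others to zero. It is a nearest PSD matrix of
rank at most $K$. The letter $\xi$ denotes a standard normal variable.

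\subsection{Measurements and corruptions}

The $A_i$ are independent GOE matrices, normalized so that $\ip{A_i,H}\sim N(0,\fn H^2)$ for
symmetric $H$. Each of the following models comes with a threshold $p_\star$.

\begin{mdl}[Fully adversarial, FA]
The vector $s$ is arbitrary with at most $pm$ nonzero entries. Here
$p_\star=\PP(|\xi|>\sqrt{2\log2})\approx0.239$.
\end{mdl}
\begin{mdl}[Arbitrary corruption, AC]
The vector $s$ is arbitrary on a set $S$ and zero elsewhere, where $|S|\le pm$ and $S$ is
independent of $\cA$. Here $p_\star=1/2$.
\end{mdl}
\begin{mdl}[Random corruption, RC]
The vector $s$ is independent of $\cA$ and has at most $pm$ nonzero entries. Here $p_\star=1$.
\end{mdl}

The AC model contains that of \cite{DJCQZ}. Their RC model corrupts each entry independently
with probability $p$. It falls under ours with any larger $p$, outside an event of probability
$\exp(-\Omega(m))$.

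\subsection{Regularity conditions}

With the convention $\sign(0)=1$, define the subgradient
\[
D(X)=\frac1m\sum_{i=1}^m\sign(\ip{A_i,X}-y_i)\,A_i\ \in\ \partial g(X).
\]

\begin{defn}[Restricted sharpness, cf.\ \cite{LZSV,CCDDDD}]
Let $K\ge r$ and $\mu\in(0,1]$. The data are \emph{$(K,\mu)$-sharp} if
$\frac1m\|\cA(H)\|_1\le\fn H$ for all symmetric $H$ of rank at most $3K$, and
$g(X)-g(\Xs)\ge\mu e$ for all PSD $X$ of rank at most $K$.
\end{defn}

By duality and convexity, sharp data satisfy
\begin{equation}\label{eq:sharp}
\fk{D(X)}{3K}\le1,\qquad \ip{D(X),E}\ge\mu e\qquad(X\succeq0,\ \operatorname{rank}X\le K).
\end{equation}

\begin{defn}[Sign-RIP, cf.\ \cite{MFglobal}]
The data satisfy \emph{$(K,\delta,\psi_0)$-Sign-RIP} if for every PSD $X\ne\Xs$ of rank at most
$K$ there is $\psi\in[\psi_0,1]$ with $\fk{D(X)-\psi E/e}{2K}\le\delta$.
\end{defn}

The operator-norm condition of \cite{DJCQZ} implies Sign-RIP with $\delta\lesssim\kappa^{-3}$.
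We will need Sign-RIP only for long steps, and only with $\delta\asymp\ell^{-1/2}$.

To estimate $e$ we use a quantile of the residuals, as in \cite{DJCQZ}. Put $q=1/2$ if $p<1/2$,
and $q=(1-p)/2$ otherwise. Let $\tau(X)$ be the $\lceil qm\rceil$-th smallest of the numbers
$|\ip{A_i,X}-y_i|$.

\begin{prop}\label{prop:reg}
Fix one of the models and $p<p_\star$. There are $\mu,a\in(0,1)$ and $C_p$, depending only on
these, such that for $K\ge r$ the following hold with probability at least $1-15\exp(-dK)$.
\begin{itemize}
\item[(a)] If $m\ge C_pdK$, the data are $(K,\mu)$-sharp, and $ae\le\tau(X)\le e/a$ for all PSD
$X$ of rank at most $K$.
\item[(b)] Let $\delta\le1/2$ and $m\ge C_p\delta^{-2}\log(1/\delta)\,dK$. If the model is RC, or
if $p\le\delta^2/64$, then $(K,\delta,(1-p)/2)$-Sign-RIP holds.
\end{itemize}
\end{prop}

Estimates of this type are known in various forms \cite{LZSV,MFglobal,XLLadv}.
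Appendix~\ref{app:reg} proves the versions we need.

\subsection{Limits of identifiability}\label{sec:limits}

Proposition~\ref{prop:reg}(a) shows that $\Xs$ is the unique solution of \eqref{eq:problem} when
$m\ge C_pdk$ and $p<p_\star$. Neither condition can be relaxed.

The PSD matrices of rank $r$ form a manifold of dimension at least $dr/2$, so $m\gtrsim dr$ is
needed. Ma and Fattahi \cite[Theorem~1]{MFlocal} show that for $k>r$, random outliers and
$m\lesssim p\,d(k-r)$, with high probability no factor of $\Xs$ is even a local minimizer. Hence
the order $dk$ is optimal for every fixed $p>0$.

For $p>p_\star$ in the AC or FA model, set $y_i=\ip{A_i,2\Xs}$ on $S$, where in the FA model $S$
indexes the largest $|\ip{A_i,\Xs}|$. The law of large numbers gives $g(2\Xs)<g(\Xs)$ for large
$m$.

\section{Main results and analysis}

\subsection{The subgradient method and its stepsizes}

Writing $X_t=F_tF_t^\top$, the iteration is
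\begin{equation}\label{eq:iter}
F_{t+1}=F_t-\eta_t\,D(X_t)F_t .
\end{equation}
It stops if $X_t=\Xs$, which is detected by $\tau(X_t)=0$. A \emph{short step} has
$\eta_t\asymp e_t/\sigma_1$. We implement it, with $a,\mu$ from Proposition~\ref{prop:reg}, as
\begin{equation}\label{eq:step}
\eta_t=\frac{a\mu}{16\|X_0\|}\,\tau(X_t).
\end{equation}
A \emph{long step} has a fixed size that does not shrink with the error.

\subsection{Convergence guarantees}

The first two theorems are deterministic.

\begin{thm}[Short steps]\label{thm:short}
Suppose that the data are $(k,\mu)$-sharp and that
\begin{itemize}
\item[(i)] $\|X_0-\Xs\|_*\le\mu^2\sigma_r/64$;
\item[(ii)] $\alpha e_t\le\sigma_1\eta_t\le\mu e_t/8$ for all $t$ and some $\alpha>0$.
\end{itemize}
If $k=r$, then $e_t\le\sqrt{\sigma_1\sigma_r}\,(1-\alpha\mu/(8\kappa))^{t/2}$. If $k>r$, then for
all $t\ge1$,
\[
e_t\le12\sigma_1\sqrt{\frac{k-r}{\alpha\mu t}},\qquad
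\min_{t\le i<2t}e_i\le\frac{4\sigma_1\sqrt{k-r}}{\alpha\mu\,t},
\]
and $\limsup_{t\to\infty}t\,e_t\le C(\alpha\mu)^{-3/2}\sqrt\kappa\,(k-r)\sigma_1$ for an absolute
constant $C$.
\end{thm}

No Gaussian structure enters this theorem, so it applies to any sensing ensemble with restricted
sharpness. The hypothesis (i) is not comparable with the operator-norm hypothesis of
\cite{DJCQZ}, but its radius is optimal up to a constant (Proposition~\ref{prop:fail}).

\begin{thm}[Long steps]\label{thm:long}
For $\alpha,\psi_0\in(0,1]$ there is $\theta=\theta(\alpha,\psi_0)>0$ with the following
property. Put $\ell=\lceil\log_2\kappa\rceil+2$ and
\[
\delta=\frac{\theta}{\sqrt\ell},\qquad \bar\eta=\frac{\theta^2}{\kappa\ell},\qquad
\rho=\frac{\psi_0\bar\eta}{8\sqrt k},\qquad
N_j=\Big\lceil\frac{8\kappa}{\alpha\psi_0}\Big(\log\frac1\rho+j\rho\Big)\Big\rceil .
\]
Suppose that the data are $(k,\mu)$-sharp for some $\mu$, that $(k,\delta,\psi_0)$-Sign-RIP holds,
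and that $e_0\le\rho^4\sigma_r$. Run \eqref{eq:iter} in cycles $j=0,1,\dots$. Cycle $j$ consists
of one step of size $\bar\eta$, followed by $N_j$ steps with
$\alpha e_t\le\sigma_1\eta_t\le e_t/8$. Then the error at the start of cycle $j$ is at most
$(1-\rho)^j\sigma_r$. In particular, for $\varepsilon\le1/2$, error $\varepsilon\sigma_r$ is
reached within
\[
O\big(\kappa^2\ell\sqrt k\,\log^2(k\kappa/\varepsilon)\big)
\]
iterations, where the implied constant depends only on $\alpha$ and $\psi_0$.
\end{thm}

By Theorem~\ref{thm:short}, polynomially many short steps (in $k$ and $\kappa$) carry any point
satisfying (i) into the smaller ball required here. The next result combines both theorems with
the initialization \eqref{eq:init} of Section~\ref{sec:init}.

\begin{thm}[Exact recovery]\label{thm:main}
Fix one of the three models and $p<p_\star$. There are a constant $C_p$, depending only on
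these, and an absolute constant $c>0$ such that the following holds for all $r\le k\le d$ with
probability at least $1-15\exp(-dk)$. Let $F_0$ be produced by $J\ge C_p\log(2k\kappa)$ spectral
steps.
\begin{itemize}
\item[(a)] If $m\ge C_pdk$, then \eqref{eq:iter} with the stepsizes \eqref{eq:step} converges to
$\Xs$ as in Theorem~\ref{thm:short}, with $\alpha=a^2\mu/32$. The rate is $O(1/t)$ if $k>r$ and
linear if $k=r$.
\item[(b)] Suppose that $m\ge C_pdk\,\ell\log\ell$ and, in the FA and AC models, that
$p\le c/\ell$. Then the cycles of Theorem~\ref{thm:long}, with short steps \eqref{eq:step},
converge as stated there.
\end{itemize}
\end{thm}

Both parts assume less about $m$ and $p$ than \cite[Theorem~3.2]{DJCQZ}. The rank $r$ is never
used by the algorithm, and an upper bound on $\kappa$ may replace $\kappa$ throughout. In
particular, the choice $k=\min\{d,\lfloor m/(C_pd)\rfloor\}$ gives exact recovery whenever
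$m\ge C_pdr$.

\subsection{Outline of the analysis}

\paragraph{A weighted distance.}
Let $\Xs=\Fs\Fs^\top$ with $\Fs\in\RR^{d\times r}$, and rotate the columns of $F$ so that
$F=[\Fs+\Delta,\ N]$. The usual Procrustes distance is $\fn\Delta^2+\fn N^2$. A step decreases it
to first order by $\eta\ip{D,E+\Delta\Delta^\top+NN^\top}$. The term $NN^\top$ can be as large as
$E$, so sharpness does not control the sign. Giving $\fn N^2$ the weight $\frac12$ removes this
term exactly, and Theorem~\ref{thm:short} follows.

\paragraph{Why long steps help.}
A step multiplies the superfluous columns $N$ by $I-\eta D$, so short steps shrink them slowly.
When $N$ dominates the error, one long step shrinks it by a fixed factor. The same step displaces
the signal by about $\bar\eta\sigma_1$, and the subgradients that repair this displacement may
enlarge $N$ again. They do so at rate at most $O(\delta)$ per unit of stepsize. We show that the
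repairing stepsizes sum to $O(\sqrt\ell\,\bar\eta)$, however small $N$ is. The cycle therefore
makes net progress when $\delta\sqrt\ell$ is small.

\subsection{Initialization}\label{sec:init}

Put $K=\lceil17(a\mu)^{-4}\rceil k$ and $X^{(0)}=0$, and compute
\begin{equation}\label{eq:init}
X^{(j+1)}=\Pi_K\big(X^{(j)}-a\mu\,\tau(X^{(j)})\,D(X^{(j)})\big)\quad(0\le j<J),\qquad
F_0F_0^\top=\Pi_k(X^{(J)}).
\end{equation}

\begin{prop}\label{prop:init}
If the conclusion of Proposition~\ref{prop:reg}(a) holds for this $K$, then
$\|X_0-\Xs\|_*\le3k\sigma_1(1-a^2\mu^2/4)^J$.
\end{prop}

The initialization of \cite[Algorithm~1]{DJCQZ} is, up to scale, the case $J=1$:
\begin{equation}\label{eq:onestep}
X_0=\frac{\operatorname{median}_i|y_i|}{\sqrt{2/\pi}\,\operatorname{median}|\xi|}\;
\Pi_k\Big(\frac1m\sum_i\sign(y_i)A_i\Big).
\end{equation}
It cannot tolerate a constant fraction of adversarial values.

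\begin{prop}\label{prop:fail}
Fix $p\in(0,1/2)$ and $2\le k<d$. There is $c'>0$ such that for every sufficiently large
$\kappa$, some $\Xs$ with $r=2$, $\sigma_1=1$, $\sigma_2=1/\kappa$ and some AC corruption have
the following property, with probability tending to one as $m\to\infty$. The point
\eqref{eq:onestep} satisfies $\|X_0-\Xs\|_*\le2\sigma_r$. Yet every run of \eqref{eq:iter} from
it with $0\le\eta_t\le c'e_t$ has $\|X_t-\Xs\|\ge\sigma_r/2$ for all $t$.
\end{prop}

The stepsizes of \cite{DJCQZ} obey $\eta_t\le e_t/\kappa$ on this instance, so they are covered.

\section{Discussion}

Theorem~\ref{thm:main}(a) gives exact recovery essentially whenever \eqref{eq:problem}
identifies $\Xs$. Three questions remain open.
\begin{itemize}
\item \emph{Both optima at once.} We do not know whether some stepsize rule gives a nearly linear
rate under the hypotheses of part (a). Part (b) loses a factor $\ell\log\ell$ in $m$ and needs
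$p\lesssim1/\ell$ against an adversary. Its iteration count is also larger than that of
preconditioned methods.
\item \emph{Random outliers and one spectral step.} Proposition~\ref{prop:fail} uses corrupted
values that depend on $\cA$. In the RC model a single step may suffice with a sample size linear
in $k$ and $r$.
\item \emph{Implicit regularization.} For $m\ll dk$ the ground truth need not be a minimizer, and
our results say nothing. It would be interesting to reach the approximate recovery of
\cite{MFglobal} with $m=O(dr)$.
\end{itemize}

\appendix

\section{Analysis of a single step}\label{app:one}

In this appendix $F\in\RR^{d\times k}$ and $X=FF^\top$. The matrix $D$ is symmetric with
$\fk D{2k}\le1$, and $F^+=(I-\eta D)F$ with $\eta\ge0$. A superscript $+$ marks quantities
evaluated at $F^+$, and $C$ denotes absolute constants.

\subsection{The weighted distance}

Define
\[
\Psi(F)=\min\Big\{\fn\Delta^2+\tfrac12\fn N^2:\ FR=[\Fs+\Delta,\ N],\ R\in O(k)\Big\},
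\]
and let $\Delta,N$ attain the minimum. If $k=r$, the block $N$ is empty.

\begin{lem}\label{lem:psi}
We have $\Psi\le\|E\|_*$ and
\begin{equation}\label{eq:psistep}
\Psi^+\le\Psi-\eta\ip{D,E}+\eta\fn\Delta^2+\eta^2\|F\|^2 .
\end{equation}
If $\Psi\le\sigma_r/16$, then
\begin{equation}\label{eq:psibounds}
\sqrt{\sigma_r}\,\fn\Delta\le2e,\qquad \fn{NN^\top}\le2e,\qquad \|F\|^2\le2\sigma_1,\qquad
e\le4\sqrt{\sigma_1\Psi}.
\end{equation}
\end{lem}

\begin{proof}
Replacing the weight $\frac12$ by $1$ gives
\[
\Psi\le\tr X+\tr\Xs-2\|\Xs^{1/2}X^{1/2}\|_*\le\fn{X^{1/2}-\Xs^{1/2}}^2\le\|E\|_*,
\]
where the last step is the Powers--St{\o}rmer inequality \cite{PS}.

Put $\Phi=\Fs+\Delta$. Using the same $R$ for $F^+$,
\[
\Psi^+\le\Psi-\eta\ip{D,\ \Phi\Delta^\top+\Delta\Phi^\top+NN^\top}+\eta^2\fn{DF}^2 .
\]
The matrix paired with $D$ equals $E+\Delta\Delta^\top$. Since $\|D\|\le1$ and
$\fn{DF}\le\|F\|$, this gives \eqref{eq:psistep}.

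Optimality of $R$ implies that $[\Phi,N]^\top[2\Delta,N]$ is symmetric. Hence $\Fs^\top\Delta$ is
symmetric and $\Fs^\top N=\Delta^\top N$. For $L=\Fs\Delta^\top+\Delta\Fs^\top$ we get
\[
\fn L^2=2\fn{\Fs\Delta^\top}^2+2\fn{\Fs^\top\Delta}^2\ge\sigma_r\fn\Delta^2,\qquad
\ip{L,NN^\top}=2\fn{\Delta^\top N}^2\ge0 .
\]
So $\fn{L+NN^\top}$ dominates both $\sqrt{\sigma_r}\fn\Delta$ and $\fn{NN^\top}$. Now
$E=L+NN^\top+\Delta\Delta^\top$, and $\fn{\Delta\Delta^\top}\le\frac14\sqrt{\sigma_r}\fn\Delta$
when $\Psi\le\sigma_r/16$. Thus $e\ge\frac34\fn{L+NN^\top}$, which proves the first two bounds in
\eqref{eq:psibounds}. The last two follow from $\fn{FR-[\Fs,0]}\le\sqrt{2\Psi}$.
\end{proof}

\subsection{Signal and excess coordinates}

Choose a basis in which $\Xs$ is diagonal and supported on the first $r$ coordinates, and
partition matrices accordingly. Let $\cP$ set the $(2,2)$ block of a symmetric matrix to zero.
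Matrices in its range have rank at most $2r$, so $\fn{\cP W}\le\fk W{2k}$ for symmetric $W$. On
this range, the operator $\cL Z=\Xs Z+Z\Xs$ is self-adjoint with spectrum in
$[\sigma_r,2\sigma_1]$. For $e<\sigma_r$ define
\[
Z=\cL^{-1}\cP E,\qquad Y=X_{22}-X_{21}X_{11}^{-1}X_{12},\qquad v=\fn Y .
\]
The Schur complement $Y$ is PSD of rank at most $k$.

\begin{lem}\label{lem:zy}
There is an absolute $c_0>0$ such that, if $\nu:=(e+\eta\sigma_1)/\sigma_r\le c_0$, then:
\begin{itemize}
\item[(i)] $Y\preceq E_{22}$, $\ \fn{E_{22}-Y}\le2\nu e$, $\ v\le e\le2(\fn{\cL Z}+v)$, and
$e^+\le e+3\eta\sigma_1$;
\item[(ii)] $\fn{Z^+-Z+\eta\cP D}\le2\eta\nu$;
\item[(iii)] $\tr Y^+\le\tr Y-2\eta\ip{D_{22},Y}+C\eta\nu v$;
\item[(iv)] $\exp(-C\eta)\,v\le v^+\le\exp(C\eta)\,v$.
\end{itemize}
\end{lem}

\begin{proof}
Note that $\eta\le\nu$ and $\|X\|\le(1+c_0)\sigma_1$.

(i) We have $X_{11}\succeq\frac12\sigma_rI$ and $E_{22}-Y=E_{21}X_{11}^{-1}E_{12}$. This gives the
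first two claims, and the third follows from $e\le\fn{\cL Z}+\fn{E_{22}}$. The last follows from
$X^+=X-\eta(DX+XD)+\eta^2DXD$ and $\fn{DX}\le\|X\|$.

(ii) Since $D\Xs+\Xs D=\cL\cP D$,
\[
E^+=E-\eta\cL\cP D-\eta(DE+ED)+\eta^2DXD .
\]
The last two terms have total Frobenius norm at most $2\eta e+2\eta^2\sigma_1=2\eta\nu\sigma_r$.
Apply $\cL^{-1}\cP$.

(iii) Let $V=\binom0I$ and $B=\binom{-X_{11}^{-1}X_{12}}{I}$, so that $\|B-V\|\le2\nu$ and
$Y=B^\top XB$. Recall that $Y^+\preceq B'^\top X^+B'$ for every $B'$ with $V^\top B'=I$. Put
$M=I-\eta D$ and $G=V^\top M^{-1}B$. From $M^{-1}=I+\eta D+\eta^2D^2M^{-1}$ we get
$\fk{G-I-\eta D_{22}}k\le C\eta\nu$. Hence $G$ is invertible, and $H=G^{-1}-I$ satisfies
\[
\fk{H+\eta D_{22}}k\le C\eta\nu,\qquad \fk Hk\le C\eta .
\]
The choice $B'=M^{-1}BG^{-1}$, together with $X^+=MXM$, gives
\begin{equation}\label{eq:schur}
Y^+\preceq(I+H)^\top Y(I+H).
\end{equation}
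The trace of the right side is $\tr Y+2\ip{Y,H}+\ip{Y,HH^\top}$. Since $Y$ has rank at most $k$,
(iii) follows.

(iv) The upper bound follows from \eqref{eq:schur}. For the lower bound, exchange the roles of
$X$ and $X^+$, using $X=M^{-1}X^+M^{-1}$. This gives $Y\preceq G'^{-\top}Y^+G'^{-1}$ with
$G'=V^\top MB^+$, and $\|G'-I\|\le2\eta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:short}}

Suppose that $\Psi_t\le\mu^2\sigma_r/64$. This holds at $t=0$ by Lemma~\ref{lem:psi}. By
\eqref{eq:psibounds},
\[
\fn{\Delta_t}^2\le2e_t\sqrt{\Psi_t/\sigma_r}\le\mu e_t/4,\qquad \eta_t\|F_t\|^2\le\mu e_t/4 .
\]
Then \eqref{eq:sharp} and \eqref{eq:psistep} give
\begin{equation}\label{eq:descent}
\Psi_{t+1}\le\Psi_t-\frac{\mu\eta_te_t}2\le\Psi_t-\frac{\alpha\mu}{2\sigma_1}e_t^2 .
\end{equation}
By induction, \eqref{eq:descent} holds for all $t$.

If $k=r$, then $\Psi_t\le4e_t^2/\sigma_r$, so $\Psi_{t+1}\le(1-\alpha\mu/(8\kappa))\Psi_t$. The
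claim follows from $e_t\le4\sqrt{\sigma_1\Psi_t}$.

Let $k>r$. Since $\fn{N}^2\le\sqrt{k-r}\,\fn{NN^\top}$, we have $\Psi_t\le2\sqrt{k-r}\,e_t$. By
\eqref{eq:descent}, each step increases $1/\Psi_t$ by at least $\alpha\mu/(8(k-r)\sigma_1)$.
Therefore
\[
\Psi_t\le\frac{8(k-r)\sigma_1}{\alpha\mu t},\qquad
\sum_{i\ge t}e_i^2\le\frac{2\sigma_1}{\alpha\mu}\Psi_t\le\frac{16(k-r)\sigma_1^2}{(\alpha\mu)^2t}.
\]
These give the two displayed bounds of the theorem.

It remains to bound $\limsup te_t$. For large $t$, Lemma~\ref{lem:zy} applies with
$\nu\le\mu/16$. Put $Q=\ip{Z,\cL Z}$. By Lemma~\ref{lem:zy}(i),
$\ip{D,\cP E}\ge\mu e-v-2\nu e$. By Lemma~\ref{lem:zy}(ii),
\[
Q^+\le Q-2\eta\ip{D,\cP E}+4\eta\nu e+2\sigma_1\eta^2(1+2\nu)^2\le Q-\eta(\mu e-2v).
\]
Considering the cases $\mu e\ge4v$ and $\mu e<4v$ shows that
$\eta(\mu e/2-2v)\ge-v^2/\sigma_1$. Since $e^2\ge\sigma_rQ$, we obtain
\[
Q^+\le\Big(1-\frac{\alpha\mu}{2\kappa}\Big)Q+\frac{v^2}{\sigma_1},\qquad\text{hence}\qquad
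\limsup t^2Q_t\le\frac{2\kappa}{\alpha\mu\sigma_1}\limsup t^2v_t^2 .
\]
Finally, $v_t\le\tr(X_t)_{22}\le2\Psi_t$ and $e_t\le2(\sqrt{2\sigma_1Q_t}+v_t)$. \qed

\section{Proof of Theorem~\ref{thm:long}}

Here $C$ depends only on $\alpha$ and $\psi_0$, and $\theta$ is taken small in terms of these.

\subsection{Recursions}

Consider any step with $\nu\le\delta$. Write $D=\psi E/e+W$ with $\fk W{2k}\le\delta$, and put
$\gamma=\eta\psi/e$. Lemma~\ref{lem:zy} and $\ip{E_{22},Y}\ge v^2$ give
\begin{align}
Z^+&=(I-\gamma\cL)Z+\Xi,\qquad \fn\Xi\le3\delta\eta,\label{eq:Z}\\
\tr Y^+&\le\tr Y-2\psi_0\eta v^2/e+C\delta\eta v .\label{eq:Y}
\end{align}

For $0\le i<\ell$, let $\lambda_i=2^i\sigma_r$ and let $P_i$ be the spectral projector of $\cL$
for $[\lambda_i,2\lambda_i)$. These intervals cover the spectrum. Define
\[
z=\sum_i\fn{P_iZ},\qquad u=\sum_i\lambda_i\fn{P_iZ},\qquad w=\max_i\lambda_i\fn{P_iZ}.
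\]
Then $w\le\fn{\cL Z}\le2\min\{u,\sqrt\ell\,w\}$.

Now let the step be short, so that $\alpha\psi_0\le\gamma\sigma_1\le1/8$. By \eqref{eq:Z},
\begin{equation}\label{eq:block}
\fn{P_iZ^+}\le(1-\gamma\lambda_i)\fn{P_iZ}+\fn{P_i\Xi}.
\end{equation}
Summing over $i$ and using Cauchy--Schwarz gives $z^+\le z-\gamma u+3\theta\eta$. Since
$e\le4u+2v$, we have $\gamma u\ge\psi_0\eta/4-v/\sigma_1$. Therefore
\begin{equation}\label{eq:mass}
z^+\le z-\psi_0\eta/8+v/\sigma_1 .
\end{equation}
Next, $e\le4\sqrt\ell\,w+2v$ gives $\fn\Xi\le3\delta\gamma e/\psi_0\le\gamma(w/2+6\delta v/\psi_0)$.
Let $\omega\ge12\delta v/\psi_0$. Multiplying \eqref{eq:block} by $\lambda_i$ yields
$\lambda_i\fn{P_iZ^+}-\omega\le(1-\gamma\lambda_i/2)(w-\omega)$. Hence
\begin{equation}\label{eq:w}
(w^+-\omega)_+\le\Big(1-\frac{\alpha\psi_0}{2\kappa}\Big)(w-\omega)_+ .
\end{equation}

\subsection{One cycle}

Put $b_j=\rho^3(1-\rho)^j\sigma_r$. We prove by induction that at the start of cycle $j$,
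\begin{equation}\label{eq:inv}
\tr Y\le b_j,\qquad \fn{\cL Z}\le\frac v2+\frac{b_j}{4\sqrt k}.
\end{equation}
By Lemma~\ref{lem:zy}(i), this implies $e\le4b_j\le(1-\rho)^j\sigma_r$. For $j=0$ it follows from
$e_0\le\rho b_0\le b_0/(8\sqrt k)$ and $\tr Y\le\sqrt k\,v$.

Assume \eqref{eq:inv}, write $b=b_j$ and $N=N_j$, and number the iterates of the cycle
$0,1,\dots,N+1$. Since $(1-\rho)^j\le\exp(-j\rho)$, for small $\theta$ we have
\begin{equation}\label{eq:small}
e_0\le4b\le\bar\eta\sigma_r,\qquad Nb\le C\rho^2\sigma_1\le\bar\eta\sigma_1 .
\end{equation}

\paragraph{The long step.}
It has $\nu\le2\bar\eta\kappa\le\delta$. Lemma~\ref{lem:zy} gives $\fn{Z_1}\le3\bar\eta$, and so
\[
z_1\le3\sqrt\ell\,\bar\eta,\qquad w_1\le e_1\le4\bar\eta\sigma_1 .
\]

\paragraph{The short steps.}
We claim that for $1\le t\le N+1$,
\begin{equation}\label{eq:claim}
e_t\le\delta\sigma_r/2,\qquad v_0/2\le v_t\le2v_0 .
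\end{equation}
This holds at $t=1$ by the bound on $e_1$ and Lemma~\ref{lem:zy}(iv). Suppose it holds up to some
$t\le N$. Then steps $1,\dots,t$ have $\nu\le\delta$. Summing \eqref{eq:mass} and using
\eqref{eq:small},
\begin{equation}\label{eq:total}
\sum_{i=1}^t\eta_i\le\frac8{\psi_0}\Big(z_1+\frac{2Nb}{\sigma_1}\Big)\le C\sqrt\ell\,\bar\eta
\le C\theta^2 .
\end{equation}
Lemma~\ref{lem:zy}(iv) now gives the bounds on $v_{t+1}$. Iterating \eqref{eq:w} with
$\omega=24\delta v_0/\psi_0$, and using $\sqrt\ell\,\bar\eta\sigma_1=\theta\delta\sigma_r$,
\begin{equation}\label{eq:recover}
\fn{\cL Z_{t+1}}\le8\theta\delta\sigma_r\exp\Big(-\frac{\alpha\psi_0t}{2\kappa}\Big)+C\theta v_0 .
\end{equation}
We have $e_{t+1}\le3\delta\sigma_r$, so Lemma~\ref{lem:zy}(i) applies at $X_{t+1}$. As
$v_0\le b\le\theta\delta\sigma_r$, it gives $e_{t+1}\le C\theta\delta\sigma_r\le\delta\sigma_r/2$.
This proves \eqref{eq:claim}.

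\paragraph{The end of the cycle.}
Take $t=N$ in \eqref{eq:recover}. The second term is at most $v_0/4\le v_{N+1}/2$. By the choice
of $N_j$, the first is at most $\sigma_r\rho^4\exp(-4j\rho)\le\rho b_j\le b_{j+1}/(4\sqrt k)$.
This is the second half of \eqref{eq:inv} for $j+1$.

For the first half, sum \eqref{eq:Y} over the cycle, keeping the negative term only for the long
step. By \eqref{eq:claim}, \eqref{eq:total} and $\delta\sqrt\ell=\theta$,
\[
\tr Y_{N+1}\le\tr Y_0-\bar\eta v_0\big(2\psi_0v_0/e_0-C\theta\big).
\]
If $\tr Y_0<b/2$, the right side is at most $(1+C\theta\bar\eta)b/2\le b_{j+1}$. Otherwise
$v_0\ge b/(2\sqrt k)$. Then \eqref{eq:inv} gives $\fn{\cL Z_0}\le v_0$, so $e_0\le4v_0$, and
\[
\tr Y_{N+1}\le b-\psi_0\bar\eta v_0/4\le(1-\rho)b=b_{j+1}.
\]
This completes the induction.

The first $j$ cycles take $O(\kappa j(\log(1/\rho)+j\rho))$ iterations. Setting
$j=\lceil\rho^{-1}\log(1/\varepsilon)\rceil$ gives the stated count. \qed

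\section{Proof of Proposition~\ref{prop:reg}}\label{app:reg}

\begin{lem}\label{lem:unif}
Fix $s\in\RR^m$ and $I\subset\{1,\dots,m\}$. Let $n=dK$ and $m\ge Cn$, and put
$\delta_0=C\sqrt{(n/m)\log(m/n)}$, where $C$ is a large absolute constant. With probability at
least $1-3\exp(-n)$, the following holds for all $t\in\RR$ and all symmetric $E,H$ of rank at most
$3K$ with $\fn H\le1$. Writing $\chi_i=\sign(\ip{A_i,E}-s_i-t)$,
\[
\Big|\frac1m\sum_{i\in I}(\chi_i-\EE\chi_i)\Big|\le\delta_0,\qquad
\Big|\frac1m\sum_{i\in I}\big(\chi_i\ip{A_i,H}-\EE\chi_i\ip{A_i,H}\big)\Big|\le\delta_0,\qquad
\|\cA(H)\|_2\le2\sqrt m .
\]
\end{lem}

\begin{proof}
We use standard tools from \cite{V}. The variable $\fk{A_1}{3K}$ has mean at most
$\sqrt{3K}\,\EE\|A_1\|=O(\sqrt n)$. By Chevet's inequality in Gordon's form,
$\Lambda=\sup_H\|\cA(H)\|_2$ has mean at most $\sqrt m+O(\sqrt n)$. Both are $1$-Lipschitz
functions of standard Gaussian vectors. Gaussian concentration gives the third claim, and shows
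that their $L^n$ norms are $O(\sqrt n)$ and $O(\sqrt m)$ respectively.

Write $E=\sum_{j\le3K}\lambda_jx_jx_j^\top$. Each $\ip{A_i,E}-s_i-t$ is then a polynomial of
degree at most three in $3K(d+1)+1\le7n$ variables. By Warren's bound \cite{PR}, $m\ge n'$
polynomials of degree at most three in $n'$ variables take at most $(O(m/n'))^{n'}$ sign
patterns. So, given $\cA$, the logarithm of the number of vectors $\chi$ is $O(n\log(m/n))$.

By symmetrization, the $L^n$ norm of the supremum in the second claim is at most $2/m$ times that
of $\max_\chi\fk{\sum_{i\in I}\epsilon_i\chi_iA_i}{3K}$, where the $\epsilon_i$ are independent
random signs. Condition on $\cA$. For each $\chi$, this norm is a convex $\Lambda$-Lipschitz
function of $\epsilon$, and its mean $\bar M=\EE_\epsilon\fk{\sum_{i\in I}\epsilon_iA_i}{3K}$ does
not depend on $\chi$. Talagrand's convex concentration inequality and a union bound show that the
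maximum has conditional $L^n$ norm at most $\bar M+O(\Lambda\sqrt{n\log(m/n)})$. By Jensen's
inequality, $\|\bar M\|_{L^n}=O(\sqrt{mn})$. The supremum therefore has $L^n$ norm
$O(\sqrt{(n/m)\log(m/n)})$, and Markov's inequality gives the second claim.

The first claim is proved in the same way, with $\sqrt m$ in place of $\Lambda$ and $\bar M$.
\end{proof}

Let $S$ be the corrupted set. We apply the lemma to the zero vector with $I=\{1,\dots,m\}$. In
the AC and RC models we condition on $S$ and apply it also with $I=S$ and $I=S^c$. In the RC
model we condition on $s$ and apply it to $s$ as well, with $I=\{1,\dots,m\}$ and $I=S$. Choosing
$C_p$ large makes $\delta_0$ as small as we need.

\paragraph{Sharpness.}
Put $\beta_0=\EE|\xi|=\sqrt{2/\pi}$. Let $H$ be symmetric with rank at most $3K$ and $\fn H=1$,
and put $x_i=\ip{A_i,H}$. Since $|x-t|=(x-t)\sign(x-t)$, for each admissible $I$ we have
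\begin{equation}\label{eq:abs}
\Big|\frac1m\sum_{i\in I}\big(|x_i-t|-\EE|\xi-t|\big)\Big|\le(1+|t|)\delta_0 .
\end{equation}
Taking $t=0$ gives $\frac1m\|\cA(H)\|_1\le\beta_0+\delta_0\le1$. Now take $H=E/e$. By the triangle
inequality,
\begin{equation}\label{eq:triangle}
\frac{g(X)-g(\Xs)}e\ge\frac1m\sum_{i\notin S}|x_i|-\frac1m\sum_{i\in S}|x_i| .
\end{equation}
\begin{itemize}
\item In the AC model, \eqref{eq:abs} bounds this below by $(1-2p)\beta_0-2\delta_0$.
\item In the FA model, take $t=\sqrt{2\log2}$, for which
$\EE(|\xi|-t)_+=\beta_0/2-tp_\star$. Since $(|x|-t)_+=\frac12(|x-t|+|x+t|)-t$, \eqref{eq:abs} gives
\[
\frac1m\sum_{i\in S}|x_i|\le pt+\frac1m\sum_{i=1}^m(|x_i|-t)_+
\le\frac{\beta_0}2-t(p_\star-p)+(1+t)\delta_0 .
\]
So the right side of \eqref{eq:triangle} is at least $2t(p_\star-p)-6\delta_0$.
\item In the RC model, use $|x-s|-|s|\ge\sign(-s)x$ for $s\neq 0$ in place of the triangle
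inequality. The lemma with $E=0$ and $t=0$ bounds $\frac1m|\sum_{i\in S}\sign(-s_i)x_i|$ by
$\delta_0$. The left side of \eqref{eq:triangle} is then at least $(1-p)\beta_0-2\delta_0$.
\end{itemize}
In each case the lower bound is a positive constant $\mu$ once $\delta_0$ is small.

\paragraph{The quantile.}
If $e=0$ then $\tau=0$, because $q<1-p$. Otherwise let $\varphi(t)$ be the fraction of residuals
of absolute value at most $te$. The first claim of the lemma, at the two endpoints of an
interval, gives
\[
|\varphi(t)-\PP(|\xi|\le t)|\le p+\delta_0 .
\]
Since $q<1-p$, we get $\varphi(1/a)\ge q$ for small $a$, that is, $\tau\le e/a$. If $p<1/2$, then
$q>p$, so $\varphi(a)<q$ for small $a$ and $\tau\ge ae$. If $p\ge1/2$, the model is RC. The lemma
applied to $s$ gives $\varphi(a)\le a+\delta_0<q$, because the normal density is below $1/2$.

\paragraph{Sign-RIP.}
Under the hypothesis of (b) we have $\delta_0\le\delta/2$. A one-dimensional Gaussian integral
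gives
\[
\EE\big[\sign(\ip{A_i,E}-s_i)A_i\big]=\beta_0\exp\big(-s_i^2/(2e^2)\big)\,E/e .
\]
In the RC model the second claim of the lemma therefore proves (b), with
$\psi\in[(1-p)\beta_0,\beta_0]$. In the other models apply that claim to the zero vector, with
$\psi=\beta_0$. Changing the signs on $S$ alters $\ip{D(X),H}$ by at most
$\frac2m\sqrt{pm}\,\|\cA(H)\|_2\le4\sqrt p\le\delta/2$. \qed

\section{Proofs for the initialization and of Theorem~\ref{thm:main}}

\subsection{Proof of Proposition~\ref{prop:init}}

Thresholding at a rank larger than $r$ to reduce expansion is a device from \cite{JTK,LB}.
Consider one step $X^+=\Pi_K(M)$, where $M=X-\eta D$ and $\eta=a\mu\tau(X)\in[a^2\mu e,\ \mu e]$.
Put $R=M-X^+$, so that $RX^+=0$. We claim that
\begin{equation}\label{eq:thresh}
\ip{R,\Xs-X^+}=\ip{R,\Xs}\le\sqrt{r/(K-r)}\,(e^+)^2\le\tfrac14a^2\mu^2(e^+)^2 .
\end{equation}
If $X^+$ has rank below $K$, then $R\preceq0$ and the claim is clear. Otherwise let $\lambda$ be
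the smallest positive eigenvalue of $X^+$, and let $P$ project onto its kernel. Then
$R\preceq\lambda P$, so
\[
\ip{R,\Xs}\le\lambda\tr(P\Xs P)\le\lambda\sqrt r\,\fn{PE^+P}\le\lambda\sqrt r\,e^+ .
\]
The Eckart--Young theorem gives $\lambda\sqrt{K-r}\le e^+$, which proves \eqref{eq:thresh}.

Let $D'$ be the orthogonal projection of $D$ onto the span of $E$ and $E^+$. This span consists
of matrices of rank at most $3K$, so $\fn{D'}\le1$ by \eqref{eq:sharp}. Hence
\[
\fn{E-\eta D'}^2\le e^2-2\eta\mu e+\eta^2\le(1-a^2\mu^2)e^2 .
\]
Since $(e^+)^2=\ip{E-\eta D',E^+}+\ip{R,\Xs-X^+}$, we obtain
\[
e^+\le\frac{1-a^2\mu^2/2}{1-a^2\mu^2/4}\,e\le(1-a^2\mu^2/4)\,e .
\]
The initial error is at most $\sqrt k\,\sigma_1$. The final projection $\Pi_k$ at most doubles the
Frobenius error, and $X_0-\Xs$ has rank at most $2k$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Apply Proposition~\ref{prop:reg} with $K=\lceil17(a\mu)^{-4}\rceil k$, which is a constant
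multiple of $k$. By Proposition~\ref{prop:init}, $J\ge C_p\log(2k\kappa)$ steps give hypothesis
(i) of Theorem~\ref{thm:short}. In particular $\sigma_1/2\le\|X_0\|\le2\sigma_1$. The stepsizes
\eqref{eq:step} then satisfy hypothesis (ii) with $\alpha=a^2\mu/32$. This proves (a).

For (b), take $\psi_0=(1-p)/2$ in the RC model. In the FA and AC models use the constants $a$,
$\mu$ and $\psi_0$ that belong to $p=1/10$. They remain valid for smaller $p$ and make $\theta$
an absolute constant. With $\delta=\theta/\sqrt\ell$ and $c=\theta^2/64$,
Proposition~\ref{prop:reg}(b) gives the required Sign-RIP. Since
$\log(1/\rho)=O(\log(2k\kappa))$, enlarging $C_p$ gives $e_0\le\rho^4\sigma_r$. Now apply
Theorem~\ref{thm:long}. \qed

\subsection{Proof of Proposition~\ref{prop:fail}}

\paragraph{The instance.}
Let $u_1,\dots,u_d$ be the standard basis, $\sigma=1/\kappa$, $\beta=p/(8k)$, and
$P=\sum_{i=3}^{k+1}u_iu_i^\top$. Put
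\[
\Xs=u_1u_1^\top+\sigma u_2u_2^\top,\qquad X'=u_1u_1^\top+\sigma\beta P,\qquad
X''=X'+\tfrac{4(1-p)}p\,(X'-\Xs).
\]
Take $|S|=\lfloor pm\rfloor$. Set $y_i=\ip{A_i,X'}$ on three quarters of $S$ and
$y_i=\ip{A_i,X''}$ on the rest. Below, implied constants depend only on $p,k,d$, and $o(1)$ refers
to $m\to\infty$, in probability.

All three matrices have Frobenius norm $1+O(\sigma^2)$, and
\[
(1-p)\Xs+\tfrac{3p}4X'+\tfrac p4X''=X'.
\]
By the law of large numbers, the point \eqref{eq:onestep} satisfies $X_0=X'+O(\sigma^2)+o(1)$. In
particular $\|X_0-\Xs\|_*\le2\sigma$ for small $\sigma$ and large $m$. Also $\fk{D(X)}{2k}\le1$ for
all $X$ when $m$ is large. Uniformly on bounded sets,
\[
g(X)=\sqrt{2/\pi}\,\Big[(1-p)\fn{X-\Xs}+\tfrac{3p}4\fn{X-X'}+\tfrac p4\fn{X-X''}\Big]+o(1).
\]

\paragraph{An invariant ball.}
Let $\Psi'$ and $e'$ be defined like $\Psi$ and $e$, with the rank-$k$ matrix $X'$ in place of
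$\Xs$. Put $R=(p/64)^2\beta\sigma$. For small $\sigma$ and large $m$ we have
$\Psi'_0\le\|X_0-X'\|_*\le R$. We show that $\Psi'\le R$ is preserved.

Note that $0\le u_2^\top Xu_2\le\Psi'$. By convexity of the norm,
\[
\fn{X-\Xs}-\fn{X'-\Xs}\ge\frac{\sigma\ip{\beta P-u_2u_2^\top,\ X-X'}}{\fn{X'-\Xs}}
\ge-\frac p8e'-\Psi' .
\]
Therefore $\ip{D(X),X-X'}\ge g(X)-g(X')\ge pe'/4-\Psi'-o(1)$. Lemma~\ref{lem:psi}, applied with
$X'$ as the target, gives
\[
\Psi'^+\le\Psi'-\eta\big(pe'/4-2\Psi'-2\eta-o(1)\big),\qquad
\tfrac12\sqrt{\beta\sigma\Psi'}\le e'\le4\sqrt{\Psi'} .
\]

Suppose that $R/4\le\Psi'\le R$. Then $e'\ge32\Psi'/p\ge8R/p$. Since $R$ is proportional to
$\sigma$, we get $e\le e'+2\sigma=O(e')$. For small $c'$ we thus have $2\eta\le pe'/8$, while
$2\Psi'\le pe'/16$. Hence $\Psi'^+\le\Psi'$ for large $m$.

Suppose instead that $\Psi'<R/4$. Then $\eta\le c'(2\sqrt R+2\sigma)\le\sqrt R/3$ for small $c'$
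and $\sigma$, so $\sqrt{\Psi'^+}\le\sqrt R/2+\sqrt2\,\eta\le\sqrt R$.

Thus $u_2^\top X_tu_2\le R\le\sigma/2$ for all $t$, and $\|X_t-\Xs\|\ge\sigma/2$. \qed

\end{document}
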